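\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathscr B}
\title{Quasi-periodic Euler-$\alpha$ patches close to the Rankine vortex\\ for every value of $\alpha$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
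\maketitle

\begin{abstract}
Roulley constructed quasi-periodic Euler-$\alpha$ patches near the unit disc for $\alpha$ in a Cantor set depending on the amplitudes. We remove the restriction on $\alpha$. For every $\alpha>0$ and any $d$ Fourier modes $j\geqslant2$, after adding at most $d+1$ auxiliary modes, we find analytic quasi-periodic patches of area $\pi$ for a set of amplitudes of density one. Hence every small linear wave on the prescribed modes is the leading term of a quasi-periodic patch. Outside a closed countable set of values of $\alpha$, no auxiliary mode is needed. The non-degeneracy comes from the poles of the twist coefficients, continued to complex wave numbers.
\end{abstract}

\tableofcontents

\section{Euler-$\alpha$ patches and main results}

Let $\alpha>0$ and $\lambda\triangleq1/\alpha$. In vorticity form, the planar Euler-$\alpha$ equations are
\begin{equation}\label{Ea}
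\partial_t\boldsymbol\omega+\nabla^\perp\Psi\cdot\nabla\boldsymbol\omega=0,\qquad \Psi=\mathbf G*\boldsymbol\omega,\qquad \mathbf G(x)=\tfrac1{2\pi}\big(\log|x|+K_0(\lambda|x|)\big),
\end{equation}
see \cite[Sec.~2]{R}. The facts that we use on the modified Bessel functions $I_\nu,K_\nu$ are listed in the Appendix. We study patches $\boldsymbol\omega(t)=\mathbf 1_{D_t}$ with
$$D_t=\big\{\ell e^{\ii\theta}:\ 0\leqslant\ell<\sqrt{1+2r(t,\theta)}\big\},\qquad\int_\T r(t,\theta)\,d\theta=0 .$$
The last condition says that $D_t$ has area $\pi$. The equation linearized at the unit disc has the solutions
\begin{equation}\label{lin}
\sum_j\mathtt a_j\cos(j\theta+\Omega_j^0t),\qquad \Omega^0_j\triangleq-j\Big(\tfrac{j-1}{2j}-I_1(\lambda)K_1(\lambda)+I_j(\lambda)K_j(\lambda)\Big),
\end{equation}
and we ask which of them persist for \eqref{Ea}.

\medskip\noindent$\blacktriangleright$ \textbf{Earlier results.}
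Roulley \cite[Thm.~1.2]{R} proved persistence for a finite set of modes and small amplitudes $\mathtt a$, provided that $\alpha$ lies in a Cantor subset of a given interval. This set depends on $\mathtt a$ and has asymptotically full measure as $\mathtt a\to0$. The theorem gives no information at a prescribed $\alpha$. A physical or geometric parameter is selected in the same way for other patch models in \cite{BHM,HHM,HR}, and for the $\beta$-plane equation in \cite{GZ}.

When no such parameter may move, one uses the amplitudes instead, following Kuksin and P\"oschel \cite{KP}; see \cite{BBM,FG,FGP} for quasi-linear equations. For patches this was done by G\'omez-Serrano, Ionescu and Park \cite{GIP}, for the generalized SQG equation with exponent in $(1,2)$. These quasi-linear results impose non-degeneracy conditions on the excited modes.

\medskip\noindent$\blacktriangleright$ \textbf{Patches at a prescribed value of $\alpha$.}
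Throughout, a \emph{set of modes} is a finite set $\bS\subset\{2,3,\dots\}$. We write $\jmath\triangleq(j)_{j\in\bS}$ and $\Omega^0\triangleq(\Omega_j^0)_{j\in\bS}$.

\begin{defin}\label{def pers}
A non-empty set of modes $\bS$ is \emph{persistent} at $\alpha$ if for every $s\in\mathbb N$ there is a Borel set $\mathscr C\subset(0,\infty)^\bS$ with
$$\lim_{\eps\to0}\eps^{-|\bS|}\,\big|\mathscr C\cap(0,\eps)^\bS\big|=1$$
such that, for each $\mathtt a\in\mathscr C$, equation \eqref{Ea} has a patch solution of area $\pi$ of the form
$$r(t,\theta)=\sum_{j\in\bS}\mathtt a_j\cos(j\theta+\Omega_jt)+\mathtt p(\Omega t+\jmath\theta),\qquad\|\mathtt p\|_{H^s(\T^\bS)}+|\Omega-\Omega^0|\leqslant|\mathtt a|^{3/2}.$$
Here $\Omega\in\R^\bS$ is Diophantine, and $\mathtt p$ is real analytic, even, and orthogonal to every $\cos\varphi_j$.
\end{defin}

\begin{theo}\label{thm1}
Let $\alpha>0$ be arbitrary. Every set of modes $\bS_0$ is contained in a set $\bS$ which is persistent at $\alpha$ and satisfies $|\bS|\leqslant2|\bS_0|+1$.
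\end{theo}

The next result says when the enlargement can be avoided.

\begin{theo}\label{thm2}
\begin{enumerate}[label=(\roman*)]
\item Every non-empty set of modes is persistent at all $\alpha$ outside a closed countable subset of $(0,\infty)$.
\item For every $\alpha>0$ and $d\geqslant1$, infinitely many sets of exactly $d$ modes are persistent at $\alpha$.
\end{enumerate}
\end{theo}

A set of density one passes within $o(|\mathtt a|)$ of every point $\mathtt a$ of the closed orthant. Applying this to points whose auxiliary coordinates vanish, we get the expansion of \cite[Thm.~1.2]{R} with no value of $\alpha$ or $\mathtt a$ excluded.

\begin{cor}\label{cor}
Let $\alpha>0$, $s\in\mathbb N$, and let $\bS_0$ be any set of $d\geqslant1$ modes. For every small enough $\mathtt a\in(0,\infty)^{\bS_0}$, equation \eqref{Ea} has an analytic quasi-periodic patch solution of area $\pi$, with a Diophantine frequency vector $\Omega$ of dimension at most $2d+1$, such that
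$$r(t,\theta)=\sum_{j\in\bS_0}\mathtt a_j\cos(j\theta+\Omega_jt)+\mathtt p(\Omega t,\theta),\qquad \|\mathtt p\|_{H^s}=o(|\mathtt a|),\quad\Omega_j\to\Omega_j^0\quad\text{as }\mathtt a\to0.$$
\end{cor}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item Dilating a patch amounts to changing $\alpha$. This is why we fix the area.
\item Resonant values of $\alpha$ are covered, and they include the simplest ones. If $\alpha$ is rational, then by \eqref{B1} every $\Omega_j^0$ is a rational combination of the values of $1,I_0K_0,I_0K_1,I_1K_1$ at $\lambda$. So any five linear frequencies are rationally dependent.
\item The mode $j=1$ has $\Omega^0_1=0$ and is a translation. Shifting the patch by $(\mathtt a_1,0)$ adds $\mathtt a_1\cos\theta+O(|\mathtt a|^2)$ to $r$. We work in the fixed frame, whereas \cite{R} uses a rotating one.
\item We do not know whether auxiliary modes are really needed at the exceptional values in Theorem \ref{thm2}-(i).
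\end{enumerate}
\end{remark}

Let us outline the proof. In Section \ref{sec2} we show that the dispersion relation $\mu_n$, seen from the boundary particles, is decreasing and convex. This excludes non-trivial resonances of three or four waves; convexity serves a similar purpose for SQG fronts in \cite{BCGS}. In Section \ref{sec3} we continue the twist coefficients to complex wave numbers. Their poles show that they are linearly independent for every $\alpha$, and this allows us to remove any degeneracy by adding modes.

Section \ref{sec4} contains the KAM construction. It differs from \cite{R} in two ways. The frequencies move only by $O(|\mathtt a|^2)$, which is less than the size of the perturbation. Moreover, relations such as $\mu_2=2\mu_3$, which do hold for some $\alpha$, can create resonances at wave numbers of size $|\mathtt a|^{-2/3}$. We keep these in large symmetric blocks.

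Some tools are borrowed: the traveling wave ansatz from \cite{BFM,FG}, the straightening of the transport from \cite{FGMP,HR,R}, block normal forms from \cite{EK}, and the analytic iteration in straightened coordinates from \cite{CMP,GZ}. No KAM theorem is quoted.

\section{Contour dynamics and dispersion relation}\label{sec2}

\subsection{Expansion of the contour equation}
Integrals over tori are averages. In the coordinates $x(p,\theta)=\sqrt{1+2p}\,e^{\ii\theta}$, the area element is $dp\,d\theta$ and particles move by $\dot\theta=\partial_p\Psi$, $\dot p=-\partial_\theta\Psi$. Put $\Gamma(p,p',\eta)\triangleq-2\pi\mathbf G\big(x(p,0)-x(p',\eta)\big)$, and let $\Psi_0(p)$ be the stream function of the unit disc. The curve $p=r(t,\theta)$ is transported if and only if
\begin{equation}\label{cd}
\partial_tr+\partial_\theta\psi(r)=0,\qquad\psi(r)(\theta)\triangleq\Psi(r(\theta),\theta)=\Psi_0(r(\theta))-\int_\T\int_0^{r(\theta+\eta)}\Gamma(r(\theta),p',\eta)\,dp'd\eta .
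\end{equation}
With $V(r)(\theta)\triangleq\partial_p\Psi(r(\theta),\theta)$, we have
\begin{equation}\label{dpsi}
d\psi(r)\rho=V(r)\rho-\int_\T\Gamma\big(r(\theta),r(\theta+\eta),\eta\big)\rho(\theta+\eta)\,d\eta .
\end{equation}
By \eqref{B2}, the second derivatives of $\mathbf G$ have only a logarithmic singularity. So $(p,p')\mapsto\Gamma(p,p',\cdot)$ is $C^2$ with values in $L^1(\T)$. By \eqref{B3}, its Fourier coefficients for $n\geqslant1$ and $R=\sqrt{1+2p}\leqslant R'=\sqrt{1+2p'}$ are
$$\Gamma_n(p,p')=\tfrac1{2n}(R/R')^n-I_n(\lambda R)K_n(\lambda R').$$
Let $g_n,h_n,f_n,q_n$ be the values at $(0,0)$ of $\Gamma_n,\partial_p\Gamma_n,\partial_p\partial_{p'}\Gamma_n,\partial_p^2\Gamma_n$. They are even in $n\in\Z$, and $g,h,f,q$ denote the corresponding Fourier multipliers. The sequence $\mu_n\triangleq ng_n$ is odd. For $n\geqslant1$, with all Bessel functions evaluated at $\lambda$,
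\begin{equation}\label{coef}
\mu_n=\tfrac12-nI_nK_n,\quad h_n=\tfrac12-\lambda I_n'K_n,\quad f_n=-\tfrac n2-\lambda^2I_n'K_n',\quad q_n=n\mu_n-\lambda^2I_nK_n-2h_n .
\end{equation}
The divergence theorem gives $\Psi_0'(p)=\Gamma_1(p,0)/R$. Hence
$$\Psi_0'(0)=g_1,\qquad\sigma\triangleq-\Psi_0''(0)=\mu_1-h_1,\qquad\chi\triangleq\Psi_0'''(0)=q_1-2h_1+3g_1 .$$
Taylor's formula in \eqref{cd} now gives, up to terms of higher degree,
\begin{equation}\label{taylor}
\begin{gathered}
\psi(r)=\Psi_0(0)+(g_1-g)r-Q_2(r)-Q_3(r),\qquad V(r)=g_1-(\sigma+h)r+\tfrac\chi2r^2-\tfrac12f(r^2)-r\,qr,\\
Q_2(r)\triangleq\tfrac\sigma2r^2+r\,hr+\tfrac12h(r^2),\qquad Q_3(r)\triangleq-\tfrac\chi6r^3+\tfrac12rf(r^2)+\tfrac12r^2qr+\tfrac16q(r^3).
\end{gathered}
\end{equation}
In particular $\Omega_j^0=\mu_j-jg_1$, in agreement with \eqref{lin}.

\subsection{Absence of low order resonances}
\begin{lem}\label{disp}
Let $\alpha>0$.
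\begin{enumerate}[label=(\roman*)]
\item The sequences $(\mu_n)_{n\geqslant1}$ and $(h_n)_{n\geqslant1}$ are positive and strictly decreasing, and $(\mu_n)_{n\geqslant1}$ is strictly convex. Moreover $\sigma>0$, and $\sigma+h_j-\mu_j>0$ for $j\geqslant2$.
\item As $n\to+\infty$, locally uniformly in $\alpha$,
$$\mu_n=\tfrac{\lambda^2}{4n^2}+O(n^{-4}),\qquad h_n=O(n^{-3}),\qquad f_n=\tfrac{\lambda^2}{4n}+O(n^{-3}),\qquad q_n=-\tfrac{\lambda^2}{4n}+O(n^{-3}).$$
\item The system $\sum n_i=\sum\mu_{n_i}=0$ has no solution in three non-zero integers. Its solutions in four non-zero integers consist of two pairs of opposite numbers.
\end{enumerate}
\end{lem}
\begin{proof}
At $p=p'=0$ we have $(\partial_p+\partial_{p'})\Gamma=xK_1(x)-1$ with $x=2\lambda|\sin\frac\eta2|$. So \eqref{B4} gives
$$2h_n=\int_0^\infty e^{-t-\lambda^2/(2t)}I_n\big(\tfrac{\lambda^2}{2t}\big)dt\qquad(n\geqslant1),$$
which is positive and strictly decreasing in $n$. By \eqref{B1},
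\begin{equation}\label{rec}
\mu_n-h_n=\lambda I_{n+1}K_n=\mu_{n+1}+h_{n+1}.
\end{equation}
Thus $\mu_n>0$, $\sigma>0$ and $\mu_n-\mu_{n+1}=h_n+h_{n+1}$. Also $\sigma+h_j-\mu_j=(\mu_2+h_2)-(\mu_{j+1}+h_{j+1})$. This proves (i).

Let $\ell(\eta)\triangleq\sin^2\frac\eta2\,\log\sin^2\frac\eta2$. Its Fourier coefficients are $\frac1{2|n|(n^2-1)}$ for $|n|\geqslant2$. By \eqref{B2}, $\Gamma(0,0,\cdot)-\frac{\lambda^2}2\ell$ is a smooth multiple of $\ell\sin^2\frac\eta2$ plus a smooth function, so its coefficients are $O(n^{-5})$. This gives the expansion of $\mu_n$, and then \eqref{rec} bounds $h_n$. The rest of (ii) follows from \eqref{coef} and from the identity $f_n=n(\mu_n-2h_n^2)/(1-2\mu_n)$, a consequence of the Wronskian.

For (iii), suppose first that only one $n_i$ has a given sign. It then has the largest modulus, so $\sum\mu_{n_i}\ne0$ by monotonicity. If two of the $n_i$ have each sign, the claim follows from strict convexity.
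\end{proof}

\section{Non-degeneracy for every value of $\alpha$}\label{sec3}

\subsection{Twist matrices and admissible sets}
For non-zero integers $n,n'$ with $n+n'\neq0$, set
$$P(n,n')\triangleq\sigma+h_n+h_{n'}+h_{n+n'},\qquad\Delta(n,n')\triangleq\mu_n+\mu_{n'}-\mu_{n+n'}\neq0 .$$
For positive integers $n\ne j$, define
\begin{equation}\label{AB}
\begin{aligned}
A_{nj}&\triangleq\sum_\pm(n\pm j)\frac{P(n,\pm j)^2}{\Delta(n,\pm j)}+f_{n+j}+f_{n-j}+f_0+2q_n+2q_j-\chi,\\
A_{jj}&\triangleq j\frac{P(j,j)^2}{\Delta(j,j)}+\tfrac12f_{2j}+f_0+2q_j-\tfrac\chi2,\qquad
A_{\infty j}\triangleq2j\frac{(\sigma+h_j)^2}{\mu_j}+f_0+2q_j-\chi .
\end{aligned}
\end{equation}
The matrix $A$ is symmetric. For all $n,j\geqslant1$ put $B_{nj}\triangleq A_{\infty j}-A_{nj}$. We shall see that $A$ gives the nonlinear frequency shifts in the fixed frame, and $B$ those seen by the boundary particles. We write $A_\bS,B_\bS$ for the restrictions to $\bS\times\bS$.

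By monotonicity, $|\Delta(n,\pm j)|\geqslant\mu_j$. For $n\geqslant2j$, Lemma \ref{disp} and \eqref{rec} give
$$\Delta(n,\pm j)=\pm\mu_j+O(jn^{-3}),\quad P(n,\pm j)=\sigma+h_j+O(n^{-3}),\quad f_{n+j}+f_{n-j}+2q_n=O(jn^{-2}).$$
Therefore, locally uniformly in $\alpha$,
\begin{equation}\label{Bbound}
|B_{nj}|\leqslant Cj^3\min\big(1,j^2/n^2\big)\qquad(n,j\geqslant1).
\end{equation}
With $\varkappa_k\triangleq\sigma^2k/\mu_k\asymp k^3$, we also have, as $k\to\infty$,
\begin{equation}\label{diag}
A_{\infty k}\sim2\varkappa_k,\qquad A_{kk}\sim\tfrac47\varkappa_k,\qquad B_{kk}\sim\tfrac{10}7\varkappa_k .
\end{equation}

\begin{defin}
Given a set of modes $\bS$, put $W_0\triangleq0$ and $W_n\triangleq\big(n,\mu_n,(nB_{|n|j})_{j\in\bS}\big)$ for $n\neq0$. A \emph{resonance} of $\bS$ is a triple $(m,n,n')$, with $m\in\Z^\bS$ and $n\neq n'$ in $\Z\setminus(\pm\bS)$, such that
\begin{equation}\label{res}
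W_{n'}-W_n=\sum_{i\in\bS}m_iW_i .
\end{equation}
We call $\bS$ \emph{admissible} if $A_\bS$ and $B_\bS$ are invertible and $\bS$ has no resonance.
\end{defin}

In a resonance $\jmath\cdot m=n'-n$, so $m\neq0$. If $B_\bS$ is invertible, then \eqref{Bbound} gives
\begin{equation}\label{finite}
1\leqslant|m|\leqslant C\big(\langle n\rangle^{-1}+\langle n'\rangle^{-1}\big),\qquad\langle n\rangle\triangleq1+|n|.
\end{equation}
Hence $m,n,n'$ are bounded, and $\bS$ has only finitely many resonances.

\subsection{Independence of the twist coefficients}
Call a set of positive integers \emph{thin} if the sum of their reciprocals is finite. The next lemma is the reason why no value of $\alpha$ is lost.

\begin{lem}\label{indep}
Let $\alpha>0$, $J\geqslant2$ and $x_0,\dots,x_J\in\R$ with $x_J\neq0$. The set of integers $k$ such that $x_0+\sum_{j=1}^Jx_jA_{kj}=0$ is thin.
\end{lem}
\begin{proof}
The formulas \eqref{coef} define entire functions $\mu(\nu),h(\nu),f(\nu),q(\nu)$ of the order. Using them in \eqref{AB} for the indices $k$ and $k\pm j$, we get a meromorphic function $\Phi(\nu)$ equal to $x_0+\sum x_jA_{kj}$ at the integers $\nu=k>J$. Multiplying $\Phi$ by all the denominators $\Delta(\nu,\pm j)$ gives an entire function. By \eqref{B1} and \eqref{B5}, it grows at most polynomially in a right half-plane. If its integer zeros are not thin, it vanishes identically, by the Blaschke condition. It is therefore enough to find a pole of $\Phi$.

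Let $w\to+\infty$ be real, and put $\mathsf s(w)\triangleq\frac2\pi w\sin(\pi w)K_w^2$. By \eqref{B1}, \eqref{B6} and \eqref{B7},
$$\mu(-w)=1+\mathsf s(w)+o(1),\qquad h(-w)=(1+o(1))\,\mathsf s(w)+o(1),$$
and $\mathsf s(w+i)=o(1)\,\mathsf s(w+J)$ for each fixed integer $i<J$. Thus
$$\Delta(-w,-J)=\mu(-w)-\mu_J-\mu(-w-J)=-\mu_J-(1+o(1))\,\mathsf s(w+J)+o(1).$$
At consecutive large half-integers, $\mathsf s(w+J)$ takes large values of opposite signs. So $\Delta(-w,-J)$ vanishes along a sequence $w\to\infty$.

Along this sequence $\mathsf s(w+J)\to-\mu_J$, and $\mathsf s(w+i)\to0$ for $i<J$. Every other denominator $\Delta(-w,\pm j)$, $j\leqslant J$, therefore tends to $\pm\mu_j\neq0$. On the other hand,
$$P(-w,-J)=\sigma+h_J+h(-w)+h(-w-J)\longrightarrow\sigma+h_J-\mu_J,$$
which is positive by Lemma \ref{disp}-(i). Hence $\Phi$ has a pole at $-w$ for all large $w$ in the sequence.
\end{proof}

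\subsection{Construction of admissible sets}
\begin{prop}\label{enlarge}
Let $\alpha>0$ and let $\bS$ be a set of modes. For all $k$ outside a thin set, the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $B_\bS$ is singular, then $\dim\ker B_{\bS\cup\{k\}}=\dim\ker B_\bS-1$.
\item If $B_\bS$ is invertible or $\bS$ is empty, then $\bS\cup\{k\}$ is admissible.
\end{enumerate}
\end{prop}
\begin{proof}
\textbf{(i)} Take non-zero $x,y$ with $B_\bS x=0$ and $B_\bS^\top y=0$. By Lemma \ref{indep}, $\sum_jB_{kj}x_j\neq0$ outside a thin set. The same is true of
$$\sum_iy_iB_{ik}=A_{\infty k}\sum_iy_i-\sum_iy_iA_{ki}.$$
Indeed, Lemma \ref{indep} applies if $\sum y_i=0$, and otherwise this quantity tends to infinity by \eqref{Bbound} and \eqref{diag}. The new row is thus outside the row space of $B_\bS$, and the new column is outside its column space. So the rank increases by two.

\textbf{(ii)} For large $k$, the Schur complement of $B_\bS$ in $B_{\bS\cup\{k\}}$ is $B_{kk}+O(k)\neq0$. If $A_\bS$ is invertible, its Schur complement is $A_{kk}+O(1)\neq0$. Otherwise $\dim\ker A_\bS=1$, because $A_\bS+B_\bS$ has rank at most one. The argument of (i) then shows that $A_{\bS\cup\{k\}}$ is invertible outside a thin set.

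Now let $\big((m,m_k),n,n'\big)$ be a resonance of $\bS\cup\{k\}$, with $m\in\Z^\bS$ and $k$ large. By \eqref{Bbound} and \eqref{diag}, the components $j=k$ and $j\in\bS$ of \eqref{res} give
\begin{equation}\label{mk}
|m_k|\leqslant C\big(1+|m|/k\big),\qquad|m|\leqslant C\big(|m_k|/k+\langle n\rangle^{-1}+\langle n'\rangle^{-1}\big).
\end{equation}
So $(m,m_k)$ is bounded independently of $k$.

If $m_k=0$, then $(m,n,n')$ is one of the finitely many resonances of $\bS$. Since $\jmath\cdot m=n'-n$, the component $j=k$ of \eqref{res} becomes $n'A_{k|n'|}-nA_{k|n|}=\sum_{i\in\bS}im_iA_{ki}$, where a term with $n=0$ or $n'=0$ is omitted. As $m\neq0$ and $|n|,|n'|\notin\bS$, Lemma \ref{indep} confines $k$ to a thin set.

It remains to exclude resonances with $m_k\neq0$ along a sequence $k\to\infty$. Passing to a subsequence, we may assume that $m$ and the integer $b\triangleq m_k$ are constant, and that each of $|n|,|n'|$ is constant or tends to infinity. They cannot both be constant, since $n'-n=bk+O(1)$.

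$\bullet$ Suppose that one of them is constant, say $n$. Letting $k\to\infty$ in the second component of \eqref{res} gives $\sum_{i\in\bS}m_i\mu_i=-\mu_n$. Hence $\mu_{n'}=b\mu_k$ exactly. As $n'=bk+O(1)$, Lemma \ref{disp} forces $b=\pm1$ and then $n'=\pm k$, which is not allowed.

$\bullet$ Suppose that both tend to infinity. Then $m=0$ by \eqref{mk}, and after exchanging $n$ and $n'$ if necessary,
$$n'-n=bk,\qquad\mu_{n'}-\mu_n=b\mu_k,\qquad b>0 .$$
Since $\mu_n$ decreases on each half-line, $n<0<n'$. Let $n_1\leqslant n_2$ be the numbers $|n|,|n'|$. By Lemma \ref{disp}-(iii), $b\geqslant3$. Hence $\mu_{n_1}\geqslant\frac32\mu_k$, so that $k-n_1\to+\infty$ and $2k<n_2<bk$. All the $P(n_i,\pm k)$ thus tend to $\sigma$.

From $\Delta(n_1,\pm k)\geqslant\mu_k$ we get $A_{n_1k}\geqslant-(1+o(1))\varkappa_k$. By convexity $\Delta(n_2,k)\leqslant|\Delta(n_2,-k)|$, and also $\Delta(n_2,k)\leqslant\mu_k+\mu_{2k}\sim\frac54\mu_k$. This gives $A_{n_2k}\geqslant(\frac85-o(1))\varkappa_k$. Therefore
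$$B_{n_1k}\leqslant(3+o(1))\varkappa_k,\qquad B_{n_2k}\leqslant\big(\tfrac25+o(1)\big)\varkappa_k .$$
The component $j=k$ of \eqref{res} is $bkB_{kk}=n_1B_{n_1k}+n_2B_{n_2k}$. It yields $\frac{10}7b\leqslant3+\frac25b$, that is $b\leqslant\frac{35}{12}$. This contradicts $b\geqslant3$.
\end{proof}

\begin{prop}\label{countable}
For a fixed set of modes $\bS$, the values of $\alpha$ at which $\bS$ is not admissible form a closed countable subset of $(0,\infty)$.
\end{prop}
\begin{proof}
Near an admissible value the bound \eqref{finite} is uniform, so only finitely many triples have to be tested. Hence admissibility is an open condition. All our quantities are analytic in $\lambda>0$. So it suffices to prove that $\det B_\bS\not\equiv0$, that $\det A_\bS\not\equiv0$, and that the functions $\mu_1,\mu_2,\dots$ are linearly independent.

Let $\lambda\to\infty$. For fixed $n\geqslant1$, \eqref{B8} gives $\mu_n\to\frac12$, $h_n\to0$, $f_n=\frac{\lambda-n}2+o(1)$ and $q_n=\frac{n-\lambda}2+o(1)$. Thus
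$$B_{nj}\longrightarrow2\max(j-n,0)+(j-1)\delta_{nj}.$$
The limit of $B_\bS$ is triangular and invertible.

By \eqref{B2}, each of $g_n,h_n,f_n,q_n$ has the form $F_1\log\lambda+F_2$, with $F_1,F_2$ entire in $t\triangleq-\lambda^2/4$. We mark the coefficient $F_1$ with a tilde. It is obtained by replacing $\Gamma$ with the kernel $I_0(\lambda|x-x'|)$. By \eqref{B3}, this replaces $\Gamma_n$ with
$$(-1)^nI_n(\lambda R)I_n(\lambda R')=\frac{(tRR')^n}{n!^2}\Big(1-\frac{t(R^2+R'^2)}{n+1}+O(t^2)\Big).$$
As $t\to0$ we find $\tilde\mu_n\sim\tilde h_n\sim nt^n/n!^2$, which proves the independence of the $\mu_n$. We also find $\tilde f_n,\tilde q_n=O(t^n)$ and
$$\tilde\sigma\sim t^2,\qquad\tilde f_0\sim4t^2,\qquad\tilde f_1=t+O(t^2),\qquad\tilde q_2,\tilde\chi=O(t^3).$$
Let $\tilde A$ be given by \eqref{AB} with these quantities. Then
$$\tilde A_{22}\sim12t^2,\qquad\tilde A_{jj}\sim\tfrac12j!^2\,t^{4-j}\quad(j\geqslant3),\qquad\tilde A_{nj}=O(t^{4-j})\quad(n>j\geqslant2).$$
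For $n=j+1$ we used that $\tilde f_1$ cancels the leading term of $\tilde P(n,-j)^2/\tilde\Delta(n,-j)=-t+O(t^2)$. The product of the diagonal entries thus dominates $\det\tilde A_\bS$, which is not identically zero.

Finally, $\det A_\bS$ is a rational function of $\log\lambda$ over the field of meromorphic functions of $t$, with leading term $(\log\lambda)^{|\bS|}\det\tilde A_\bS$. The logarithm is transcendental over this field. So $\det A_\bS\not\equiv0$.
\end{proof}

\section{Quasi-periodic patches on an admissible set}\label{sec4}

This section proves the following statement.

\begin{theo}\label{kam}
A non-empty set of modes which is admissible at $\alpha$ is persistent at $\alpha$.
\end{theo}

It implies the main results. For Theorem \ref{thm1}, apply Proposition \ref{enlarge}-(i) at most $|\bS_0|$ times and then Proposition \ref{enlarge}-(ii) once. Theorem \ref{thm2}-(i) follows from Proposition \ref{countable}. For Theorem \ref{thm2}-(ii), apply Proposition \ref{enlarge}-(ii) $d$ times, starting from the empty set.

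From now on, $\alpha$ and an admissible set $\bS$ with $d$ elements are fixed.

\subsection{Functional setting}
Let $(\be_j)_{j\in\bS}$ be the canonical basis of $\Z^d=\Z^\bS$, and put
$$\mu\triangleq(\mu_j)_{j\in\bS},\qquad n(l)\triangleq\jmath\cdot l,\qquad\Lambda\triangleq\{l\in\Z^d:n(l)=0\}.$$
The points of $\Z^d\setminus\Lambda$ are called \emph{sites}, and we often write $n$ for $n(l)$. We look for $r(t,\theta)=u(\Omega t+\jmath\theta)$, where $u:\T^d\to\R$ is even and its Fourier coefficients $u_l$ are supported on sites. The area is then $\pi$. The operators of Section \ref{sec2} act along the circles $\theta\mapsto\varphi+\jmath\theta$; in particular $\partial_\theta=\jmath\cdot\partial_\varphi$. Equation \eqref{cd} becomes
$$F\triangleq\Omega\cdot\partial_\varphi u+\partial_\theta\psi(u)=0 .$$

Together with $u$, we look for a diffeomorphism $T(\varphi)=\varphi+\jmath\beta(\varphi)$, with $\beta$ odd, that straightens the motion of the boundary particles. For $c\in\R$, set
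$$\omega\triangleq\Omega+c\jmath,\quad J\triangleq1+\partial_\theta\beta,\quad p\triangleq u\circ T,\quad\cB\rho\triangleq J\,\rho\circ T,\quad E\triangleq c+\omega\cdot\partial_\varphi\beta-V(u)\circ T .$$
The pull-back by $T$ of the vector field $\Omega+\jmath V(u)$ is $\omega-\jmath E/J$. The operator $\cB$ preserves averages in $\theta$, and \eqref{dpsi} gives
\begin{equation}\label{conj}
\cB\,d_uF\,\rho=\ii L\cB\rho-\partial_\theta\big(EJ^{-1}\cB\rho\big),\qquad L\triangleq\omega\cdot l-M .
\end{equation}
Here operators are viewed as matrices indexed by sites, $\omega\cdot l$ is a diagonal matrix, and
$$M\rho\triangleq-\ii\partial_\theta\int_\T\mathsf k(\varphi,\eta)\rho(\varphi+\jmath\eta)d\eta,\qquad\mathsf k\triangleq\Gamma\big(p(\varphi),p(\varphi+\jmath\eta),\eta+\beta(\varphi+\jmath\eta)-\beta(\varphi)\big).$$
All estimates will be made on $(p,\beta)$, so that we never compose with $T$ in a complex strip. This is possible because
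\begin{equation}\label{lagr}
\cB\,\partial_{\varphi_j}\rho=J\partial_{\varphi_j}(\rho\circ T)-\partial_{\varphi_j}\beta\;\partial_\theta(\rho\circ T),\qquad\cB\,\partial_\theta\rho=\partial_\theta(\rho\circ T).
\end{equation}

Let $\eps>0$ be small. For $0<\kappa\leqslant2$ we use the algebra norms
$$\|\rho\|_\kappa\triangleq\sum_l\langle l\rangle^4e^{\kappa|l|}|\rho_l|,\qquad\|X\|_\kappa\triangleq\sum_m\langle m\rangle^4e^{\kappa|m|}\sup_l\big(1+\eps|n(l)|\big)|X(l+m,l)|.$$
They satisfy $\|X\rho\|_\kappa\leqslant\|X\|_\kappa\|\rho\|_\kappa$. A matrix is \emph{banded} if $X(l+m,l)=0$ for all but finitely many $m$.

Consider real matrices with $X(l'+m,l+m)=X(l',l)$ for $m\in\Lambda$. Such a matrix is called
\begin{itemize}
\item \emph{Hamiltonian} if $X(-l',-l)=-X(l',l)$ and it is symmetric for the form $\sum x_ly_l/n(l)$;
\item a \emph{generator} if $X(-l',-l)=X(l',l)$ and it is skew for this form.
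\end{itemize}
The matrix $M$ is Hamiltonian, since the integral operator with kernel $\mathsf k$ is real, self-adjoint and preserves parity. If $X$ is a generator, then $e^{-X}Le^X-\omega\cdot l$ is Hamiltonian. Every homological equation below is solved off the diagonal blocks of a partition which is invariant under $\Lambda$ and under $l\mapsto-l$. By uniqueness, a Hamiltonian right-hand side then gives a generator.

\begin{lem}\label{analytic}
On a ball $\|p\|_\kappa+\|\beta\|_\kappa<c_*$, with $c_*>0$ independent of $\kappa$, the quantities $V(u)\circ T$, $\partial_\theta(\psi(u)\circ T)$ and $M$ are analytic functions of $(p,\beta)$. For $0<\delta<\kappa$ they are bounded by $C\delta^{-5}$ in $\|\cdot\|_{\kappa-\delta}$. For $M$, this remains true with the weight $n(l)^2$ in place of $1+\eps|n(l)|$.
\end{lem}
\begin{proof}
Let $\mathcal A$ be the algebra of functions of $(\varphi,\eta)$ with norm $\sum e^{\kappa|l|}\langle k\rangle^3|\rho_{l,k}|$. Set
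$$z^\pm(\varphi,\eta)\triangleq\sqrt{1+2p(\varphi+\jmath\eta)}\,e^{\pm\ii(\eta+\beta(\varphi+\jmath\eta))},\qquad Z^\pm\triangleq\frac{z^\pm(\varphi,\eta)-z^\pm(\varphi,0)}{e^{\pm\ii\eta}-1}.$$
Up to a sign, $(e^{\ii n\eta}-1)/(e^{\ii\eta}-1)$ is a sum of $|n|$ exponentials of degree at most $|n|$. Hence $z^\pm$, $\partial_\eta z^\pm$ and $Z^\pm$ are bounded analytic functions of $(p,\beta)$ with values in $\mathcal A$, and $Z^\pm$ is close to $1$.

The squared distance appearing in $\mathsf k$ is $4\sin^2\frac\eta2\,Z^+Z^-$. By \eqref{B2}, $\mathsf k=\mathsf k_1\ell(\eta)+\mathsf k_2$, where $\mathsf k_1,\mathsf k_2\in\mathcal A$ are analytic in $(p,\beta)$ and $\ell$ is as in the proof of Lemma \ref{disp}. Therefore $\sum_me^{\kappa|m|}\sup_n\langle n\rangle^3|\mathsf k_{m,n}|\leqslant C$. The claim on $M$ follows from $M(l+m,l)=n(l+m)\,\mathsf k_{m,-n(l)}$.

By the divergence theorem, $\nabla\Psi$ at the point $z^+(\varphi,0)$ equals $-\ii\int_\T\mathsf k\,\partial_\eta z^+d\eta$. The two other quantities are its scalar products with $z^+/(1+2p)$ and $\partial_\eta z^+$, taken at $\eta=0$.
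\end{proof}

These maps commute with the translations of $\T^d$. So their Taylor coefficients send trigonometric polynomials to trigonometric polynomials, or to banded matrices.

\subsection{Formal solutions}
For $\xi\in(0,\infty)^d$ put $u_1\triangleq2\sum\xi_j\cos\varphi_j$ and
$$\varpi^0_i\triangleq i\sum_jA_{ij}\xi_j^2,\qquad\zeta_i\triangleq-i\sum_jB_{ij}\xi_j^2\qquad(i\in\bS).$$
Since $B_\bS$ is invertible, we may use $\zeta$ as the parameter instead of $\xi$. Define $b_n\in\R^d$ by the identity $b_n\cdot\zeta=-n\sum_jB_{|n|j}\xi_j^2$. Then $b_{\pm j}=\pm\be_j$ for $j\in\bS$, and $b_n=O(1/|n|)$ by \eqref{Bbound}. For a site $l$, set
$$\fd_l\triangleq\mu\cdot l-\mu_{n(l)},\qquad\hat l\triangleq l-b_{n(l)},\qquad D\triangleq{\rm diag}(\fd_l).$$

Let $\fe\triangleq\{\pm\be_j:j\in\bS\}$. We split the sites into \emph{cells}: the \emph{tangential} cells $m+\fe$ with $m\in\Lambda$, and the singletons $\{l\}$ with $n(l)\notin\pm\bS$. On $m+\fe$ we have $\fd_l=\mu\cdot m$ and $\hat l=m$. The absence of resonances gives
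\begin{equation}\label{cells}
\fd_l=\fd_{l'}\ \text{ and }\ \hat l=\hat l'\quad\Longrightarrow\quad l\text{ and }l'\text{ lie in the same cell}.
\end{equation}
Indeed, the two equalities are \eqref{res} for the vector $l'-l$, once a site of $m+\fe$ has been replaced by $m$.

Define a Hamiltonian matrix $\cN$, zero outside the tangential cells, by
$$\cN(m\pm\be_j,m+\be_i)=\cN(m\pm\be_j,m-\be_i)\triangleq\pm jA_{ji}\xi_j\xi_i .$$
It satisfies $\cN^2=0$. We write $\Omega=\Omega^0+\eps^2\varpi$. By \eqref{taylor}, the equation $F=0$ reads
\begin{equation}\label{four}
(\fd_l+\eps^2\varpi\cdot l)\,u_l=n\,\big(Q_2(u)+Q_3(u)+\cdots\big)_l .
\end{equation}
Let $\mathcal R\triangleq\{l:\fd_l=0\}$, with Fourier projection $\Pi_{\mathcal R}$. A matrix entry $(l',l)$ is \emph{resonant} if $\fd_{l'}=\fd_l$. If $w$ is supported in $\mathcal R$, then $\Pi_{\mathcal R}Q_2(w)=0$ by Lemma \ref{disp}-(iii). So we may define the cubic map
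$$\mathcal C(w)\triangleq\Pi_{\mathcal R}\,n\big(dQ_2(w)[D^{-1}nQ_2(w)]+Q_3(w)\big).$$

\begin{lem}\label{second}
We have $\mathcal C(u_1)=(\varpi^0\cdot l)u_1$. Let $u_2$ be the sum of $D^{-1}nQ_2(u_1)$ and any trigonometric polynomial supported in $\mathcal R$. Put $G_1\triangleq n\,dQ_2(u_1)$ and $G_2\triangleq n\,(dQ_2(u_2)+dQ_3(u_1))$. Then the resonant entries of $G_1$ vanish. The matrix $H$ with resonant entries
$$H(l',l)\triangleq G_2(l',l)+\sum_{l''=l\pm\be_j}\frac{G_1(l',l'')G_1(l'',l)}{\fd_{l''}-\fd_l},$$
and no others, satisfies $\varpi^0\cdot l-H=\zeta\cdot\hat l-\cN$. Its restriction to $\mathcal R$ is $d\mathcal C(u_1)$.
\end{lem}
\begin{proof}
Since there is no three-wave resonance, neither $G_1$ nor the part of $u_2$ in $\mathcal R$ produces a resonant entry. The last assertion then follows by differentiating $\mathcal C$.

Every other contribution to $H(l',l)$ has $l'-l=\pm\be_i\pm\be_j$ and is a four-wave resonance. By Lemma \ref{disp}-(iii), $l$ and $l'$ lie in the same cell. In the same way, $\mathcal C$ preserves the functions supported in $\fe$.

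Let $n=n(l)\notin\pm\bS$. The site $l''=l\pm\be_j$ contributes $n(n\pm j)P(n,\pm j)^2\xi_j^2/\Delta(n,\pm j)$ to $H(l,l)$. By \eqref{taylor},
$$G_2(l,l)=n\sum_j(f_{n+j}+f_{n-j}+f_0+2q_n+2q_j-\chi)\xi_j^2 .$$
Hence $H(l,l)=n\sum_jA_{|n|j}\xi_j^2$. The same computation gives the terms of $\mathcal C$ that couple two different modes. For the self-interaction of the mode $j$, the harmonic $2\be_j$ contributes $j^2P(j,j)^2/\Delta(j,j)$, and $Q_3$ contributes $j(\frac12f_{2j}+f_0+2q_j-\frac\chi2)$. So, for $w$ supported in $\fe$,
$$\mathcal C(w)_{\pm\be_j}=\pm j\sum_iA_{ji}\,w_{\be_i}w_{-\be_i}w_{\pm\be_j}.$$
This gives $\mathcal C(u_1)$. Differentiating, and using the invariance under $\Lambda$, we obtain $H={\rm diag}\big(n\sum_jA_{|n|j}\xi_j^2\big)+\cN$ on all cells. Finally substitute $A_{ij}=A_{\infty j}-B_{ij}$ in $\varpi^0\cdot l-H$. The terms $A_{\infty j}$ cancel because $n=\jmath\cdot l$.
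\end{proof}

\begin{prop}\label{formal}
The equations $F=E=0$ have a solution in formal power series of $\eps$ with
$$u=\eps u_1+O(\eps^2),\quad u_{\pm\be_j}=\eps\xi_j,\quad\beta=O(\eps),\quad\Omega=\Omega^0+\eps^2\varpi^0+O(\eps^3),\quad\omega=\mu+\eps^2\zeta+O(\eps^3).$$
Each coefficient is a trigonometric polynomial in $\varphi$ and a rational function of $\xi$.
\end{prop}
\begin{proof}
Write $\Pi_{\mathcal R}u=\eps w$. Off $\mathcal R$, equation \eqref{four} determines $u-\eps w=\eps^2D^{-1}nQ_2(w)+\cdots$ order by order in terms of $(w,\varpi)$. On $\mathcal R$, after division by $\eps^3$, it becomes
$$(\varpi\cdot l)w-\mathcal C(w)=O(\eps).$$
By Lemma \ref{second}, $(u_1,\varpi^0)$ solves this at order zero. At order $k\geqslant1$ we must solve
$$(\zeta\cdot\hat l-\cN)w^k+(\varpi^k\cdot l)u_1=\text{a known, finitely supported sequence, odd in }l.$$
On $\fe$ we take $w^k=0$ and solve for $\varpi^k$. On any other cell of $\mathcal R$ we have $\hat l\neq0$ by \eqref{cells}. There $\zeta\cdot\hat l-\cN$ is invertible over the field $\R(\xi)$.

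We now straighten the vector field $\Omega+\jmath V(u)=\mu+O(\eps)$. The substitution $\varphi\mapsto\varphi+\eps^k\jmath\beta_k$ changes its term of order $k$ by $-\jmath\,\mu\cdot\partial_\varphi\beta_k$. In this way we remove, at all orders, the harmonics $m$ with $\mu\cdot m\neq0$. The whole first order term disappears, with
$$\beta_1=-2\sum_j\frac{\sigma+h_j}{\mu_j}\,\xi_j\sin\varphi_j .$$
The harmonics of second order are of the form $\pm\be_i\pm\be_j$ or lie in $\mathcal R$. So only the mean survives at that order. If $V_k$ denotes the coefficient of $\eps^k$ in $V(u)$, then \eqref{taylor} gives
$$\int_{\T^d}\big(V_2+\beta_1\partial_\theta V_1\big)=\sum_j\Big(\chi-f_0-2q_j-2j\frac{(\sigma+h_j)^2}{\mu_j}\Big)\xi_j^2=-\sum_jA_{\infty j}\xi_j^2 .$$
The field is now $\mu+\eps^2\zeta+O(\eps^3)$, and all its harmonics satisfy $\mu\cdot m=0$. A substitution of order $k\geqslant1$ having only such harmonics preserves this property, and changes the term of order $k+2$ by $-\jmath\,\zeta\cdot\partial_\varphi\beta_k$. Dividing by $\zeta\cdot m$, we remove all the remaining non-constant terms. The field stays even and the $\beta_k$ are odd.
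\end{proof}

\subsection{Block reduction of the linearized operator}
Fix a large integer $N$ and truncate the series for $u,\beta,\Omega,c$ at order $N$. Let $\zeta$ range in a small closed ball $\mathcal O_0$ centered at $\zeta_0=\zeta(\xi_0)$, on which the retained coefficients have no pole. By Lemma \ref{analytic}, $\cB F$ and $E$ are $O(\eps^N)$ in $\|\cdot\|_1$.

\emph{From now on, every norm includes the supremum and the Lipschitz constant in $\zeta$. Constants $C,c_0>0$ may depend on $\alpha,\bS,N,\zeta_0$, but not on $\eps$.} Put
$$\cD^0\triangleq{\rm diag}\big(\omega\cdot l-\mu_n-\eps^2b_n\cdot\zeta\big)-\eps^2\cN .$$

\begin{prop}\label{reduc}
For almost every $\xi_0$, if $\mathcal O_0$ and then $\eps$ are small enough, there is a partition of the sites into \emph{blocks} with the following properties. It is independent of $\zeta$ and invariant under $\Lambda$ and under $l\mapsto-l$.
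\begin{enumerate}[label=(\roman*)]
\item A block is a cell or a \emph{segment}. A segment consists of collinear sites and has diameter $O(\eps^{-2/3})$. On it, $n$ has constant sign and $|n|\asymp\eps^{-2/3}$.
\item For two distinct blocks, either the convex hulls of their points $\hat l$ are at distance at least $c_0$, or both are cells, at distance at most $C$, whose values of $\fd$ differ by at least $c_0$.
\item There is a product $U={\rm Id}+O(\eps^{1/3})$ of exponentials of generators such that, in $\|\cdot\|_1$,
$$U^{-1}LU=\cD+O(\eps^N),\qquad\cD=\cD^0+O(\eps^{7/3}),$$
where $\cD-\omega\cdot l$ is Hamiltonian and block diagonal.
\end{enumerate}
\end{prop}
\begin{proof}
\textbf{Step 1: the first two orders.} Expand $L=D+(\omega-\mu)\cdot l-\eps M_1-\eps^2M_2-\cdots$ up to $O(\eps^N)$. By Lemma \ref{analytic}, the $M_k$ are banded with entries $O(n^{-2})$.

Consider first the formal series. Removing the non-resonant entries at the first two orders brings $L$ to a form $D+\eps H_1+\eps^2H_2+\cdots$, where $H_1,H_2$ have only resonant entries. By Lemma \ref{second}, the same operation brings $-\ii\,d_uF$ to $D+\eps^2(\zeta\cdot\hat l-\cN)+\cdots$. By \eqref{conj}, these two series are conjugate through a series ${\rm Id}+O(\eps)$ with banded coefficients. The resonant entries of a commutator with $D$ vanish. Comparing the orders one and two, we get $H_1=0$ and then $H_2=\zeta\cdot\hat l-\cN$.

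The formal conjugation of $L$ is by $\exp(\eps X_1+\eps^2X_2)$, where $[D,X_1]=M_1$ and $[D,X_2]$ is the non-resonant part of $M_2+\frac12[M_1,X_1]$. For fixed $m$, the non-zero values of
$$\fd_{l+m}-\fd_l=\mu\cdot m+\mu_n-\mu_{n+n(m)}$$
have modulus at least $c_0|n|^{-3}$, by Lemma \ref{disp}. So the entries of $X_1$, $[D,X_2]$ and $X_2$ are $O(|n|)$, $O(1/|n|)$ and $O(n^2)$ respectively.

Let $\Pi$ be the projection on $|n|\leqslant\eps^{-2/3}$, and put $X\triangleq\Pi(\eps X_1+\eps^2X_2)\Pi=O(\eps^{1/3})$. Expand $e^{-X}Le^X$ in iterated commutators. After $3N$ of them the remainder is $O(\eps^N)$. The retained terms are banded, and are estimated as follows.
\begin{itemize}
\item Commutators containing $(\omega-\mu)\cdot l$ are $O(\eps^{7/3})$.
\item Any other term of order $k\geqslant1$ in $\eps$ has entries $O(\eps^k|n|^{k-3})$. If it contains $X$, it is supported in $|n|\leqslant2\eps^{-2/3}$; if not, it is $-\eps^kM_k$. So the terms with $k\geqslant3$ are $O(\eps^3)$.
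\item The terms with $k=1,2$ agree with the formal ones for $|n|\leqslant\frac12\eps^{-2/3}$. For larger $|n|$, both they and $\eps^2b_n\cdot\zeta$ are $O(\eps n^{-2}+\eps^2|n|^{-1})$. After multiplication by the weight $1+\eps|n|$, this is $O(\eps^{7/3})$.
\end{itemize}
Hence $e^{-X}Le^X=\cD^0+R_1+O(\eps^N)$, where $R_1=O(\eps^{7/3})$ is Hamiltonian and banded. Step 3 uses a number of matrix products bounded in terms of $N$. So we can fix now a bound $K$, independent of $\zeta_0$ and $\eps$, for all the band widths that occur there.

\textbf{Step 2: the blocks.} Let $\mathcal M$ be the finite set of primitive vectors $m$ with $|m|\leqslant K$, $\mu\cdot m=0$ and $n(m)>0$. For almost every $\xi_0$, the numbers $\varrho_m\triangleq\zeta_0\cdot m/n(m)$, $m\in\mathcal M$, are distinct and non-zero, and $\zeta_0\cdot(\hat l'-\hat l)\neq0$ whenever $\hat l'\neq\hat l$.

For the $m\in\mathcal M$ with $\varrho_m<0$, choose disjoint compact intervals $\mathcal I_m\subset(0,\infty)$ of positive length, centered at $t_m\triangleq(\lambda^2/(2|\varrho_m|))^{1/3}$. The segments are the intersections of the lines $l+\Z m$ with one of the two slabs $\{\pm\eps^{2/3}n\in\mathcal I_m\}$. The remaining cells are the other blocks. Then (i) is clear.

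We check (ii). If $l,l'$ lie in distinct cells and $|\hat l'-\hat l|\leqslant\frac12$, then $(l'-l,n(l),n(l'))$ belongs to a fixed finite set, because $b_n\to0$. With \eqref{cells}, this settles the case of two cells. Two segments in the same slab lie on parallel lines at distance at least $1/K$, and $b_n=O(\eps^{2/3})$ on them. Any block outside a slab lies on one side of it, and is separated from it by the linear form $\jmath\cdot\hat l=n+O(1/|n|)$ with a margin of at least $\frac12$.

We claim that if $l$ and $l'=l+m$ lie in different blocks and $|m|\leqslant K$, then
\begin{equation}\label{gap}
\big|\fd_{l'}-\fd_l+\eps^2\zeta\cdot(\hat l'-\hat l)\big|\geqslant c_0\eps^2 .
\end{equation}
In any bounded range of $n$, this follows from \eqref{cells} and the choice of $\zeta_0$. Let $|n|$ be large. The claim is clear if $\mu\cdot m\neq0$. If $\mu\cdot m=n(m)=0$, the left side is $\eps^2|\zeta\cdot m|$ and $m=\hat l'-\hat l$, so it holds again. Otherwise $m$ is a multiple of some $m_0\in\mathcal M$, and the expression in \eqref{gap} equals
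$$n(m)\Big(\frac{\lambda^2}{2|n|^3}+\eps^2\varrho_{m_0}\Big)+O\Big(\frac1{n^4}+\frac{\eps^2}{|n|}+\eps^2|\zeta-\zeta_0|\Big).$$
If $\varrho_{m_0}<0$, then $\eps^{2/3}|n|$ stays away from $t_{m_0}$, since $l$ and $l'$ are not in one segment. For either sign of $\varrho_{m_0}$, the main term thus has modulus at least $c_0(|n|^{-3}+\eps^2)$. It absorbs the error when $|n|$ is large and $\mathcal O_0$ is small.

\textbf{Step 3: the higher orders.} Take two cells in different blocks, at distance at most $K$. On the matrices between them, $Y\mapsto[\cD^0,Y]$ is the sum of the scalar in \eqref{gap}, of $\eps^2$ times a bounded nilpotent map, and of $O(\eps^3)$. Its Lipschitz constant in $\zeta$ is $O(\eps^2)$. So its inverse is $O(\eps^{-2})$.

Suppose we have reached $\cD^0+Z+R_k+O(\eps^N)$, with $Z=O(\eps^{7/3})$ block diagonal and $R_k=O(\eps^{2+k/3})$, both banded. Add the block diagonal part of $R_k$ to $Z$, and solve $[\cD^0,Y]=-R_k$ off the blocks. Then $Y=O(\eps^{k/3})$. Conjugating by $e^Y$ and keeping $3N$ commutators, we get the same form with $R_{k+1}=O(\eps^{7/3+k/3})$. After $3N$ rounds we obtain (iii).
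\end{proof}

\subsection{The iteration}
A \emph{state} of width $\kappa\in[\frac\eps2,\eps]$ is a family $(p,\beta,\Omega,c,U,\cD)$, Lipschitz on a compact set $\mathcal O\subset\mathcal O_0$, with the parities and the algebraic properties described above. We require that $u=p\circ T^{-1}$ have zero averages in $\theta$, and that $(p,\beta,\Omega,c,U,\cD-\omega\cdot l)$ lie within $\eps^4$ of the family just constructed. The \emph{error} of a state is
$$\mathsf e\triangleq\|\cB F\|_\kappa+\|E\|_\kappa+\|R\|_\kappa,\qquad R\triangleq U^{-1}LU-\cD .$$

On a non-tangential block, $n$ has constant sign. So $\cD$ is symmetric there for the scalar product $\sum x_ly_l/|n(l)|$, whose weights are comparable to each other. We label its real eigenvalues $\mathrm d_l$ by the sites of the block, in the same order as $n(l)$. On $m+\fe$ we put $\mathrm d_l\triangleq\omega\cdot m$. With $\tau\triangleq d+1$ and $0<\gamma\leqslant\eps^3$, we impose, for all $m\neq0$,
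\begin{equation}\label{mel}
|\omega\cdot m|\geqslant\frac\gamma{|m|^\tau},\qquad|\mathrm d_{l+m}-\mathrm d_l|\geqslant\frac{\gamma^3}{|m|^{2\tau}}\quad\text{if $l$ and $l+m$ lie in different blocks.}
\end{equation}

\begin{lem}\label{measure}
For any state, \eqref{mel} holds on a compact subset of $\mathcal O$ whose complement in $\mathcal O$ has measure at most $C\eps^{-2}\gamma$.
\end{lem}
\begin{proof}
Since $\omega=\mu+\eps^2\zeta+O(\eps^3)$, the first condition removes a measure $O(\eps^{-2}\gamma)$.

Fix $l$ and $l'=l+m$ in different blocks. In the second case of Proposition \ref{reduc}-(ii) we have $|\mathrm d_{l'}-\mathrm d_l|\geqslant c_0/2$, and nothing is removed. In the first case, let $\varrho\geqslant c_0$ be the distance between the convex hulls. Choose a unit vector $v$ such that $v\cdot(\hat k'-\hat k)\geqslant\varrho$ for all $k$ in the block of $l$ and $k'$ in the block of $l'$.

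Subtract the scalar $\omega\cdot l$ from $\cD$ on both blocks. When $\zeta$ is replaced by $\zeta+tv$ with $t>0$, both points being in $\mathcal O$, the matrix on a non-tangential block changes by
$$\eps^2t\;{\rm diag}\big(v\cdot(\hat k-l)\big)+O\big(\eps^{7/3}t+\eps^3(\varrho+\eps^{-2/3})t\big)$$
in operator norm. The same formula holds for the number $\mathrm d_k-\omega\cdot l$ on a tangential cell. By the min-max principle, $\mathrm d_{l'}-\mathrm d_l$ increases by at least $\frac12\eps^2\varrho t$. By Fubini's theorem, this pair removes a measure at most $C\eps^{-2}\gamma^3|m|^{-2\tau}$.

The difference $\mathrm d_{l+m}-\mathrm d_l$ depends only on $m$ and $n(l)$. If $|n(l)|\geqslant C_1(\eps\gamma)^{-1}|m|^\tau$, both blocks are singletons. As $\|\cD-\omega\cdot l\|_\kappa\leqslant C$, we then have $|\mathrm d_{l+m}-\mathrm d_l-\omega\cdot m|\leqslant C/(\eps|n(l)|)$. For large $C_1$, the second condition therefore follows from the first for these $l$. The other values of $n(l)$ remove at most $C\eps^{-3}\gamma^2\sum_m|m|^{-\tau}\leqslant C\eps^{-2}\gamma$.
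\end{proof}

\begin{prop}\label{step}
There is an exponent $\tau_1$, depending only on $d$, with the following property. Consider a state of width $\kappa$ satisfying \eqref{mel}, and let $0<\delta\leqslant\kappa-\frac\eps2$. Put $\Theta\triangleq C(\eps\gamma\delta)^{-\tau_1}$ and assume $\Theta\mathsf e\leqslant1$. Then one can change $(p,\beta,\Omega,c,U,\cD-\omega\cdot l)$ by at most $\Theta\mathsf e$ at width $\kappa-\delta$, keeping the parities, the algebraic properties and the zero averages, so that the new error is at most $\Theta\mathsf e^2$.
\end{prop}
\begin{proof}
In this proof, $O(\cdot)$ allows a factor $C$ times a power of $(\eps\gamma\delta)^{-1}$ depending only on $d$, and the loss of a fixed fraction of $\delta$ in the width. Since $\kappa\leqslant\eps$, the weight $e^{\kappa|l|}$ varies by a bounded factor on each block. Blocks have at most $\eps^{-1}$ sites. So a block by block inverse whose norm is polynomial in $\gamma^{-1}$, $\eps^{-1}$ and the distance between the blocks costs only such a factor. Lipschitz bounds for inverses follow from the resolvent identity.

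\textbf{1. The tangential block.} The functions $y_j\triangleq U^{-1}\cB\,\partial_{\varphi_j}u$ are odd. Their projections on $\fe$ are $-2\eps\xi_j\sin\varphi_j+O(\eps^{4/3})$, so they form a basis of the odd functions supported in $\fe$. Translation invariance gives $d_uF\,\partial_{\varphi_j}u=\partial_{\varphi_j}F$. By \eqref{conj} and \eqref{lagr}, $\cD y_j=O(\mathsf e)$.

Thus $\cD_\fe\Pi_{\rm odd}=O(\mathsf e)$, where $\cD_\fe$ is the restriction of $\cD$ to $\fe$. This matrix, repeated on every tangential cell, is Hamiltonian, because the adjoint of $\Pi_{\rm odd}$ is $\Pi_{\rm even}$ and $\cD_\fe$ exchanges the parities. We move it from $\cD$ into $R$. Now $\cD_\fe^2=0$, and the $\mathrm d_l$ are the eigenvalues of $\cD$ on all blocks.

By \eqref{mel}, the map $Y\mapsto[\cD,Y]$ is invertible between the blocks of $l$ and $l+m$, when these differ. Its inverse has norm at most $C(\gamma^{-3}|m|^{2\tau})^3$ on Hilbert--Schmidt matrices. Taking $l\in\fe$, so that $\mathrm d_l=0$, we get the same bound for the inverse of $\cD$ on each block other than $\fe$.

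\textbf{2. The boundary.} We solve
$$\ii\cD w+\sum_j\dot\Omega_jy_j=-U^{-1}\cB F$$
for $\dot\Omega\in\R^d$ and a real even $w$ with no harmonic in $\fe$. The right side is odd. The projection on $\fe$ determines $\dot\Omega$, and the other blocks then determine $w$. Both are $O(\mathsf e)$.

Replace $\Omega$ by $\Omega+\dot\Omega$ and $p$ by $p+J^{-1}Uw$. This adds $\cB^{-1}Uw$ to $u$, and so keeps the zero averages. By \eqref{conj}, \eqref{lagr} and Lemma \ref{analytic}, the new value of $\cB F$ is
$$\ii URw-\partial_\theta(EJ^{-1}Uw)+O(\mathsf e^2)=O(\mathsf e^2).$$
The new $E$ is still $O(\mathsf e)$.

\textbf{3. The parametrization.} With this new $E$ and the old $\omega$, solve $\dot c+\omega\cdot\partial_\varphi v=-E/J$ for $\dot c\in\R$ and an odd function $v$. Both are $O(\mathsf e)$ by \eqref{mel}. Let $T_v\triangleq{\rm id}+\jmath v$. Replace $c$ by $c+\dot c$ and $T$ by $T\circ T_v$, leaving $u$ unchanged. Then $(p,\beta,\cB F)$ becomes
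$$\big(p\circ T_v,\ v+\beta\circ T_v,\ (1+\partial_\theta v)(\cB F)\circ T_v\big).$$
These compositions are well defined because $v$ is much smaller than $\delta$. So $(p,\beta)$ changes by $O(\mathsf e)$ and $\cB F$ stays $O(\mathsf e^2)$. The pull-back by $T_v$ of $\omega+\dot\Omega-\jmath E/J$ is $\omega+\dot\Omega+\dot c\jmath+O(\mathsf e^2)$. Hence the new $E$ is $O(\mathsf e^2)$.

\textbf{4. The reduction.} Let $\dot\omega\triangleq\dot\Omega+\dot c\jmath$, and let $L_+$ be the new operator. The matrix $M$ has changed by $O(\mathsf e)$, and $[\dot\omega\cdot l,U]=O(\mathsf e)$. Therefore
$$U^{-1}L_+U=\cD+\dot\omega\cdot l+R',\qquad R'=O(\mathsf e)\ \text{ Hamiltonian}.$$
Solve $[\cD,Y]=-R'$ off the blocks, so that $Y=O(\mathsf e)$. Replace $U$ by $Ue^Y$. Add to $\cD$ the matrix $\dot\omega\cdot l$ and the block diagonal part of $R'$. The new remainder consists of iterated commutators of $Y$ with $\dot\omega\cdot l$, $R'$ and $[\cD,Y]$. It is $O(\mathsf e^2)$.
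\end{proof}

\begin{proof}[Proof of Theorem \ref{kam}]
Given $s$, take an integer $N\geqslant5\tau_1+s+6$. This is not circular, since $\tau_1$ depends only on $d$. Let $\xi_0$ and $\mathcal O_0$ be as in Proposition \ref{reduc}. The initial state has width $\eps$ and error $\mathsf e_0=O(\eps^N)$. At step $k\geqslant0$, apply Lemma \ref{measure} and Proposition \ref{step} with
$$\gamma_k=\eps^32^{-k},\qquad\delta_k=\eps2^{-k-2}.$$
The numbers $x_k\triangleq4^{\tau_1}\Theta_k\mathsf e_k$ satisfy $x_{k+1}\leqslant x_k^2$ and $x_0=O(\eps^{s+6})$. So the increments sum to $O(\eps^{s+6})$, and all the iterates are states. They converge at width $\eps/2$, on a compact set whose complement in $\mathcal O_0$ has measure $O(\eps)$.

The limit $u=p\circ T^{-1}$ is real analytic and even, has zero averages in $\theta$, and solves $F=0$. By Cauchy's estimates, $u=\eps u_1+O(\eps^2)$ in $C^s$. Moreover $\Omega=\Omega^0+\eps^2\varpi^0+O(\eps^3)$, and $\zeta\mapsto\varpi^0$ is a linear isomorphism because $A_\bS$ is invertible. After removing another set of measure $O(\eps)$, we have $|\Omega\cdot m|\geqslant\eps^3|m|^{-\tau}$ for all $m\neq0$.

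The amplitudes of the solution are
$$\mathtt a_j\triangleq2u_{\be_j}=2\int_{\T^d}pJe^{-\ii(\varphi_j+j\beta)}d\varphi=2\eps\xi_j+O(\eps^4),$$
in Lipschitz norm. So $\xi\mapsto\mathtt a/(2\eps)$ is Lipschitz close to the identity. Its image is compact and covers the neighborhood $\xi(\mathcal O_0)$ of $\xi_0$ up to a measure $O(\eps)$. For small $\eps$, the bounds $O(\eps^2)$ imply the bound $|\mathtt a|^{3/2}$ of Definition \ref{def pers}.

Countably many such neighborhoods cover almost all of $(0,\infty)^d$. Let $\mathscr C$ be the union of the corresponding sets of amplitudes, taken for $\eps=1/(2i)$ with $i\in\mathbb N$ large enough, depending on the neighborhood. Finitely many neighborhoods cover $(0,1)^d$ up to an arbitrarily small measure. Hence $i^d\,|\mathscr C\cap(0,1/i)^d|\to1$ as $i\to\infty$, and $\mathscr C$ has density one.
\end{proof}

\appendix
\section{Formulas for modified Bessel functions}
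The following classical facts can be found in \cite[Ch.~10]{DLMF}. For $x>0$, $I_\nu(x)$ and $K_\nu(x)$ are entire in $\nu$. For $\nu\geqslant0$ they are positive, and $I_\nu(x)$ is strictly decreasing in $\nu$.

\noindent\textbf{Recurrences and Wronskian:}
\begin{equation}\label{B1}
xI_\nu'=xI_{\nu\pm1}\pm\nu I_\nu,\qquad xK_\nu'=-xK_{\nu\pm1}\pm\nu K_\nu,\qquad I_\nu'K_\nu-I_\nu K_\nu'=I_\nu K_{\nu+1}+I_{\nu+1}K_\nu=\tfrac1x .
\end{equation}
\textbf{Behavior at the origin:}
\begin{equation}\label{B2}
I_n(x)=\sum_{k\geqslant0}\frac{(x/2)^{n+2k}}{k!\,(n+k)!},\qquad K_0(x)+I_0(x)\log x\ \text{ is an entire function of }x^2 .
\end{equation}
\textbf{Addition formulas:} for $y=|x'-xe^{\ii\eta}|$ and $0<x<x'$,
\begin{equation}\label{B3}
K_0(y)=\sum_{n\in\Z}I_n(x)K_n(x')e^{\ii n\eta},\qquad I_0(y)=\sum_{n\in\Z}(-1)^nI_n(x)I_n(x')e^{\ii n\eta}.
\end{equation}
\textbf{Integral representations:}
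\begin{gather}
xK_1(x)=\int_0^\infty e^{-t-x^2/(4t)}dt,\qquad I_n(x)=\int_\T e^{x\cos\eta}\cos(n\eta)\,d\eta,\label{B4}\\
I_{\nu+k}(x)K_\nu(x)=\int_0^\infty J_k(2x\sinh t)\,e^{-(2\nu+k)t}dt\qquad(k=0,1,2,\dots,\ {\rm Re}\,\nu>0),\label{B5}
\end{gather}
where the Bessel function $J_k$ is bounded by $1$ on $\R$.

\noindent\textbf{Negative and large order:}
\begin{gather}
K_{-\nu}=K_\nu,\qquad I_{-\nu}=I_\nu+\tfrac2\pi\sin(\pi\nu)K_\nu,\label{B6}\\
I_\nu(x)\sim\frac1{\sqrt{2\pi\nu}}\Big(\frac{ex}{2\nu}\Big)^\nu,\qquad K_\nu(x)\sim\sqrt{\frac\pi{2\nu}}\Big(\frac{ex}{2\nu}\Big)^{-\nu}\qquad(\nu\to+\infty).\label{B7}
\end{gather}
\textbf{Large argument:} for fixed $n$ and $x\to+\infty$,
\begin{equation}\label{B8}
I_nK_n=\tfrac1{2x}+O(x^{-3}),\qquad I_n'K_n'=-\tfrac1{2x}+O(x^{-3}),\qquad xI_n'K_n\to\tfrac12 .
\end{equation}

\end{document}
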